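# The Groma–Balogh limit with a polynomially small core, and its critical exponent

Claude

*Autonomous unpublished manuscript*

**Abstract.** Garroni, van Meurs, Peletier and Scardia derived the Groma–Balogh equations from the motion of $n$ signed dislocations, under a condition that forces the core radius to satisfy $\delta_n\gtrsim(\log n)^{-1/2}$. In their setting we prove convergence for $\delta_n\gg1/\log n$ for all of their initial configurations, and for $\delta_n\gtrsim n^{-1/2}$ for all but an exponentially small fraction of them. For regular solutions whose force does not vanish where the two species overlap, we prove deterministic convergence for $\delta_n=n^{-\beta}$ with any $\beta<1$. We show that this fails for $\beta>1$.

## 1. Setting and results

Consider $n$ particles $x_i\in\mathbb T^d=\mathbb R^d/\mathbb Z^d$ with signs $b_i=\pm1$ and empirical measures $\mu_n^\pm=\frac1n\sum_{b_i=\pm1}\delta_{x_i}$. They move by
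$$\dot x_i=b_i\,v(t,x_i),\qquad v=K_n*(\mu_n^+-\mu_n^-)+F.\tag{1}$$
Here $K_n$ regularises, at length $\delta_n$, an odd kernel $K$ of size $1/|x|$. The expected limit is the Groma–Balogh system
$$\partial_t\rho^\pm\pm\operatorname{div}(\rho^\pm u)=0,\qquad u=K*(\rho^+-\rho^-)+F.\tag{2}$$
In [1], $K=-P\nabla V$, $K_n=-P\nabla V_n$ and $F=-P\nabla U$. The choice $P=I$ models screw dislocations, and $P=e_1\otimes e_1$ models edge dislocations confined to slip planes.

We fix an arbitrary $T>0$. We write $|x|$ for the distance to $0$ on $\mathbb T^d$, and $\operatorname{Ent}(\rho)=\sum_\pm\int\rho^\pm\log\rho^\pm$. The bounded-Lipschitz distance, summed over both signs, is denoted by $\mathsf d$. The squared 2-Wasserstein distance, summed over both signs, is denoted by $W^2$.

### 1.1 Previous results

The main result of [1] (Theorems 3.3 and 3.9 there) is convergence of (1) to (2) for $L\log L$ data, provided
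$$e^{3T\lambda_n}\,W(\mu_n(0),\rho_{0,n})\to0,\qquad \lambda_n:=1+\|D^2V_n\|_\infty .\tag{3}$$
Here $\rho_{0,n}$ are approximations of the datum with bounded entropy.

By the entropy bound, the balls of radius $cn^{-1/d}$ about the particles carry at most half the mass of $\rho_{0,n}$ if $c$ is small. Hence $W\gtrsim n^{-1/d}$, and (3) forces $\lambda_n=O(\log n)$. For a mollified logarithm $\lambda_n\asymp\delta_n^{-2}$, so this means $\delta_n\gtrsim(\log n)^{-1/2}$. The introduction of [1] mentions the regime $\delta_n\gg n^{-1/d}$, but (3) does not reach it.

For $d=2$, the same paper gives counterexamples when $\delta_n\ll n^{-2}$. Its Remark 4.5 extends the isotropic one to $\delta_n\ll n^{-5/4}$.

I know of no improvement of either bound for (1). Later work on signed particles adds noise [3, 4] or annihilation in one dimension [5]. For *identical* particles no core is needed: see Serfaty [6] for repulsive forces, and Nguyen–Serfaty [7] for general planar forces of size $1/|x|$. The counterexamples of [1] show that this is false for two signs.

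### 1.2 Finite-entropy data

The following assumption is implied by those of [1].

**(A)** $d\ge1$, $F\in C^1$, $P$ is an orthogonal projection, $K=-P\nabla V$ and $K_n=-P\nabla V_n$. The potentials $V_n\in W^{2,\infty}$ are even. For $k\neq0$, $\;0\le\hat V_n(k)\le C|k|^{-d}$ and $\hat V_n(k)\to\hat V(k)$.

A *weak solution* is a weakly continuous distributional solution of (2) with $\rho^\pm\in L^\infty_t(L\log L)$ and $K*(\rho^+-\rho^-)\in L^2_tH^{d/2}$. The product in (2) is defined by the inequality [1, Lemma A.1]
$$\|fg\|_{L^1}\le C\|f\|_{H^{d/2}}\|g\|_{L\log L}.\tag{4}$$
We say that *convergence holds* if every subsequence of $(\mu_n)$ has a further subsequence that converges in $\mathsf d$, uniformly on $[0,T]$, to a weak solution with datum $\rho_0$. This is the conclusion proved in [1], where uniqueness of weak solutions is left open.

**Theorem 1.** Assume (A). Let $\rho_0^\pm\in L\log L$ and $\mu_n(0)\to\rho_0$.

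**(a)** Let $\operatorname{Ent}(\rho_{0,n})\le E_0$. There is $C_*=C_*(d,T,F,E_0)$ such that convergence holds if
$$e^{C_*\sqrt{\lambda_n}}\;W(\mu_n(0),\rho_{0,n})\to0 .$$

**(b)** Let $\lambda_n=O(n)$ and $R>0$. There are sets $\mathcal B_n\subset(\mathbb T^d)^n$ of volume at most $e^{-Rn}$ such that convergence holds whenever $x(0)\notin\mathcal B_n$ for all large $n$. These sets depend on the signs but not on $\rho_0$.

**(c)** If $\lambda_n=O(n)$, convergence holds almost surely in each of the following cases.

- The pairs $(x_i(0),b_i)$, $i\ge1$, are i.i.d. with law $\rho_0$.
- The torus is divided into $N=O(n)$ equal cubes $Q$. Prescribed numbers $n_Q^\pm\le C(n\rho_0^\pm(Q)+1)$ of particles are placed independently and uniformly in each $Q$.

The second case is the class of initial data constructed in [1, Lemma 2.4].

### 1.3 Regular solutions and the critical exponent

For the next result no positivity or gradient structure is needed.

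**(B)** $d\ge2$, $F$ is Lipschitz, $K\in L^1$ and $0<\delta_n\le1$. The kernels $K_n\in C^2$ are odd, and $|\nabla^jK_n(x)|\le C(|x|+\delta_n)^{-1-j}$ for $j=0,1,2$.

A *regular solution* is a bounded, nonnegative, weakly continuous solution of (2) whose field $u$ is continuous, and Lipschitz in $x$ uniformly in $t$. It has *no stagnation* if
$$u(t,x)\ne0\quad\text{for all }t\in[0,T],\ x\in\operatorname{supp}\rho_t^+\cap\operatorname{supp}\rho_t^- .$$
A constant applied stress $F$ is allowed.

**Theorem 2.** Assume (B) and let $\rho$ be a regular solution. Let $0<\omega_n\to0$ satisfy
$$|\mu_n^\pm(0)(Q)-\rho_0^\pm(Q)|\le\omega_n(h_Q+\omega_n)^{d-1}\quad\text{for every dyadic cube $Q$, of side }h_Q,\tag{5}$$
$$\|(K_n-K)*(\rho^+-\rho^-)\|_{L^\infty([0,T]\times\mathbb T^d)}\le\omega_n .\tag{6}$$
Suppose that for some $\alpha\in(0,1)$ one of the following holds:

**(i)** $\delta_n\ge\omega_n^{\alpha(d-1)}$;

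**(ii)** $\delta_n\ge\omega_n^{\alpha d}$, the solution has no stagnation, and
$$\max_i\operatorname{dist}\big(x_i(0),\operatorname{supp}\rho_0^{b_i}\big)\to0.\tag{7}$$

Then $\sup_{t\le T}\mathsf d(\mu_n(t),\rho_t)\le\omega_n^{1-o(1)}$ and $\|v-u\|_{L^\infty}\to0$.

No separation between particles is assumed.

**Theorem 3.** Assume (B). Suppose that $K_n$ and $F$ take values in a subspace $Y\subset\mathbb R^d$. Suppose also that, for some $\gamma>0$ and all large $n$, $\;x\cdot K_n(x)\ge\frac12$ whenever $x\in Y$ and $|x|=\gamma\delta_n$. Then there is $c_*>0$ with the following property.

Let $n\delta_n\le c_*$, and let $\rho_0^+=\rho_0^-=f$ be any bounded density of mass $\frac12$. For even $n$ there are configurations satisfying (7), and (5) with $\omega_n=n^{-1/d}$, such that $\mu_n^\pm(t)\to f$ uniformly on $[0,T]$. This limit does not solve (2) unless $\operatorname{div}(fF)=0$.

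For the dislocation potentials these two theorems match. Let $d\ge2$, and let $V$ be even and smooth away from $0$. Near $0$, let
$$V(x)=-\log|x|+g(x/|x|)+\text{a smooth function},$$
with $g$ smooth. This covers screw and edge dislocations. Let $V_n=V*\eta_{\delta_n}$ for a smooth, even, compactly supported mollifier $\eta$. Put $K=-P\nabla V$ and $K_n=-P\nabla V_n$, and let $F=PF\not\equiv0$ be smooth. Call initial configurations *admissible* if they satisfy (7), and (5) with $\omega_n=n^{-1/d+o(1)}$.

**Corollary 4.** Let $\delta_n=n^{-\beta}$ with $\beta>0$. Consider solutions of (2) whose densities are Hölder continuous in $x$, uniformly in $t$.

1. If $\beta<1-1/d$, then $\mu_n\to\rho$ for all admissible configurations.
2. If $\beta<1$ and $\rho$ has no stagnation, the same holds.
3. If $\beta>1$, convergence fails for some admissible configurations and some smooth solution with no stagnation.

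I.i.d. configurations are almost surely admissible.

In the plane, the critical core radius for solutions with no stagnation is therefore $n^{-1}$, far below the interparticle distance $n^{-1/2}$. I do not settle the range $1-1/d\le\beta<1$ for all admissible configurations when stagnation occurs. Nor do I claim that i.i.d. data fail to converge for $\beta>1$.

### 1.4 Methods and credit

Theorem 1(b) rests on a particle version of the entropy identity of Cannone, El Hajj, Monneau and Ribaud [2]. Up to a self-interaction of size $\lambda_n$, the divergence of (1) is $n$ times the entropy dissipation. Phase-space volume and $n$-particle entropy were used for point vortices in [8, 9].

In Theorem 2, we treat the long-range and same-sign forces with a weak norm whose resolution is coarsened after each time step. This is close in spirit to [7]. It also uses the Delort–Schochet symmetrisation and Yudovich's idea of tracking the Calderón–Zygmund constant.

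The new difficulty is the short-range force between opposite signs, which cannot be symmetrised. We show that it nearly cancels in time, because the two species pass through each other. Time averaging of close encounters appears, for second-order systems, in Hauray–Jabin [10].

## 2. Proof of Theorem 1

All Fourier sums are over $k\ne0$. Since $\hat V_n\ge0$, evaluating the Fejér means of $-\Delta V_n$ at $0$ gives
$$\sum|k|^2\hat V_n(k)\le C\lambda_n .\tag{8}$$
In particular $K_n\in C^1$.

The *regularised system* is (2) with $K_n$ in place of $K$. Since its kernel is Lipschitz, it has a unique solution for each measure datum, transported by its own velocity (see [1, Lemma 3.5]). The empirical measures are such solutions.

For a pair $\mu$ of total mass one, put $\kappa=\mu^+-\mu^-$ and $m=\mu^++\mu^-$. Let $\mathcal D_j$ be the set of dyadic cubes of side $2^{-j}$, and define
$$D_n(\mu)=4\pi^2\sum|Pk|^2\hat V_n(k)|\hat\kappa(k)|^2=\iint\operatorname{div}K_n(x-y)\,d\kappa(x)\,d\kappa(y),$$
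$$S_j(\mu)=\sum_{Q\in\mathcal D_j}m(Q)\log\frac{m(Q)}{|Q|}.$$
By Jensen's inequality, $S_j$ is nondecreasing in $j$. Let $j_n$ be the largest integer with $2^{j_nd}\le n$.

### 2.1 A compactness criterion

**Proposition 5.** Let $\lambda_n=O(n)$. Let $\mu_n$ be any solutions of the regularised systems, of mass one, with $\mu_n(0)\to\rho_0$. Suppose that $\int_0^TD_n(\mu_n)\,dt\le C$, and that $S_{j_n}(\mu_n(t))\le C$ outside a set of times of measure at most $1/n$. Then convergence holds.

*Proof.* Call the times at which $S_{j_n}\le C$ *good*.

*Step 1: no concentration.* Fix a good time and put $s_j=\sum_{Q\in\mathcal D_j}m(Q)^2$. Let $1\le j\le j_n$. Since $S_j\le C$ and $s\log s\ge-1$, the cubes with $m(Q)>2^{-jd/2}$ have total mass at most $C/j$. Hence
$$s_j\le2^{-jd/2}+C/j^2\le C/j^2.$$
Since $s_j$ is nonincreasing in $j$, the bound $s_j\le C/j^2$ extends to all $j\le2+\log_2n$.

*Step 2: high frequencies.* Let $\sigma$ be a vector measure with $|\sigma|\le m$. Convolve it with the normalised indicator of a cube of side $2^{-j-1}$. Plancherel's theorem then gives $\sum_{|k|\le2^j}|\hat\sigma(k)|^2\le C2^{jd}s_j$.

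For $|k|\le n$ we sum over dyadic shells, using $\hat V_n\le C|k|^{-d}$. For $|k|>n$ we use (8). At good times this gives, for $J\ge1$,
$$\sum_{|k|>2^J}\hat V_n(k)|\hat\sigma(k)|^2\le C\sum_{j>J}j^{-2}+C\frac{\lambda_n}{n^2}\le\frac CJ+\frac Cn .$$
At all times, the left side is at most $\sum\hat V_n(k)\le C\log n$.

Let $v_n$ be the velocity of $\mu_n$, and let $v_n^J$ be the part of $K_n*\kappa_n$ with frequencies $|k|>2^J$. Take $\sigma=\phi\mu_n^\pm$ and apply Cauchy–Schwarz in $k$ and in $t$. We obtain
$$\int_0^T\sup_{\|\phi\|_\infty\le1}\Big|\int\phi\cdot v_n^J\,d\mu_n^\pm\Big|\,dt\le CJ^{-1/2}+o(1)\qquad(n\to\infty).\tag{9}$$

*Step 3: the limit.* We have $|v_n-v_n^J|\le C_J$. So (9) gives, for every $J$,
$$\mathsf d(\mu_n(s),\mu_n(t))\le C_J|t-s|+CJ^{-1/2}+o(1).$$
By Arzelà–Ascoli, every subsequence has a further subsequence converging uniformly to a continuous curve $\rho$ with datum $\rho_0$.

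Fix $t$ and choose good times $t_n\to t$. The averages of $m_n(t_n)$ over the cubes of $\mathcal D_{j_n}$ have bounded entropy and converge weakly to $\rho_t^++\rho_t^-$. By lower semicontinuity, $\rho^\pm\in L^\infty_t(L\log L)$.

For $\kappa=\rho^+-\rho^-$, Fatou's lemma gives $\int_0^T\sum|Pk|^2\hat V|\hat\kappa|^2dt<\infty$. Since $|k|^d\hat V(k)\le C$, it follows that $K*\kappa\in L^2_tH^{d/2}$.

Let $u^J$ be the part of $K*\kappa$ with $|k|>2^J$. For fixed $J$, the fields $v_n-v_n^J$ converge uniformly to $u-u^J$. By (9), $\rho$ satisfies the weak form of (2) with velocity $u-u^J$, up to an error $CJ^{-1/2}\|\nabla\varphi\|_\infty$ for each test function $\varphi$. As $J\to\infty$, $u^J\to0$ in $L^2_tH^{d/2}$, and (4) finishes the proof. ∎

### 2.2 Proof of (b)

The divergence of the vector field (1) on $(\mathbb T^d)^n$ is
$$\frac1n\sum_{i\ne j}b_ib_j\operatorname{div}K_n(x_i-x_j)+\sum_ib_i\operatorname{div}F(x_i)
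=nD_n(\mu_n)-\operatorname{div}K_n(0)+\sum_ib_i\operatorname{div}F(x_i).$$
Since $\lambda_n=O(n)$, this is at least $nD_n-C_1n$. By Liouville's formula, the flow $X_t$ satisfies
$$\det\nabla X_t\ge\exp\Big(n\int_0^tD_n\,ds-C_1nT\Big)\ge e^{-C_1nT}.\tag{10}$$
Because $\int\det\nabla X_T=1$, the initial data with $\int_0^TD_n\,dt>A$ have volume at most $e^{C_1nT-An}$.

There are at most $4^n$ vectors of occupation numbers for the cubes of $\mathcal D_{j_n}$. The configurations with a given vector $(n_Q)$ have volume
$$\frac{n!}{\prod n_Q!}\prod|Q|^{n_Q}\le e^{-nS_{j_n}},$$
because $\frac{n!}{\prod n_Q!}\prod(n_Q/n)^{n_Q}\le1$. Thus the set $\{S_{j_n}>A\}$ has volume at most $4^ne^{-An}$. By (10), Fubini's theorem and Markov's inequality, the initial data that spend time more than $1/n$ in this set have volume at most $nT4^ne^{C_1nT-An}$.

Let $\mathcal B_n$ be the union of these two sets of initial data. For $A$ large, independently of $n$, its volume is at most $e^{-Rn}$. Outside $\mathcal B_n$, Proposition 5 applies. ∎

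### 2.3 Proof of (c)

In the i.i.d. case, the strong law of large numbers shows that almost surely $\mu_n(0)\to\rho_0$ and, for large $n$,
$$\prod_{i\le n}\rho_0^{b_i}(x_i(0))\le e^{n(\operatorname{Ent}(\rho_0)+1)}.$$
The probability that this inequality holds and $x(0)\in\mathcal B_n$ is at most $2^ne^{n(\operatorname{Ent}(\rho_0)+1-R)}$. Take $R$ large and apply Borel–Cantelli.

In the second case, $\mathcal B_n$ is invariant under sign-preserving relabellings. We may therefore relabel at random. The law then becomes uniform on a set of volume
$$N^{-n}\prod_\pm\frac{n^\pm!}{\prod_Qn_Q^\pm!}\ge(2e)^{-n}\exp\Big(-\sum_{\pm,Q}n_Q^\pm\log\frac{Nn_Q^\pm}n\Big)\ge e^{-Cn},$$
where $n^\pm=\sum_Qn_Q^\pm$. The last step uses $Nn_Q^\pm/n\le C(1+\rho_0^\pm(Q)/|Q|)$, Jensen's inequality and $\rho_0^\pm\in L\log L$. Hence $\mathbb P(\mathcal B_n)\le e^{(C-R)n}$, and Borel–Cantelli applies again. ∎

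### 2.4 Proof of (a)

Write $\lambda=\lambda_n$ and $W_0=W(\mu_n(0),\rho_{0,n})$. Since $W_0\gtrsim n^{-1/d}$, the hypothesis implies $\lambda=O(n)$.

Let $\rho_n$ solve the regularised system with datum $\rho_{0,n}$, and let $u_n$ be its velocity. Changing variables along the flows of $\pm u_n$ gives
$$\operatorname{Ent}(\rho_n(t))+\int_0^tD_n(\rho_n)\,ds\le E_0+T\|\operatorname{div}F\|_\infty .$$
Since $S_j\le\operatorname{Ent}+\log2$, Proposition 5 applies to $\rho_n$. It therefore suffices to prove
$$W(\mu_n(t),\rho_n(t))\le e^{C\sqrt\lambda}\,W_0.\tag{11}$$
By (8) and Cauchy–Schwarz, $\|\nabla u_n\|_\infty\le C+C\sqrt{\lambda D_n(\rho_n)}$. Hence $\int_0^T\|\nabla u_n\|_\infty dt\le C\sqrt\lambda$.

Couple the initial data optimally, sign by sign, and transport the coupling by $\dot x=bv(x)$ and $\dot y=bu_n(y)$. Write $\mathbb E$ for integration against this coupling. Lift $\xi=x-y$ continuously to $\mathbb R^d$ so that $Z=\mathbb E|\xi|^2$ satisfies $Z(0)=W_0^2$. Then
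$$\tfrac12\dot Z\le\|\nabla u_n\|_\infty Z-\sum\hat V_n(k)\operatorname{Re}(w_k\bar z_k),$$
where
$$w_k=\mathbb E\,b\,(e^{-2\pi ik\cdot x}-e^{-2\pi ik\cdot y}),\qquad z_k=-2\pi i\,\mathbb E\,b\,(k\cdot P\xi)e^{-2\pi ik\cdot x}.$$
The component $(I-P)\xi$ changes only through $F$, so $Z^\perp=\mathbb E|(I-P)\xi|^2$ need not be constant for general $F$. We treat it as follows.

Taylor's formula gives $|w_k-z_k|\le C|k|^2Z+C|k|\sqrt{Z^\perp}$. We also have the two bounds
$$-\operatorname{Re}(w_k\bar z_k)\le\tfrac14|w_k-z_k|^2,\qquad |w_k\bar z_k|\le C|k|\sqrt Z .$$
Together with (8), they give
$$\tfrac12\dot Z\le\|\nabla u_n\|_\infty Z+C\lambda Z^\perp+C\sum\hat V_n(k)\min\big(|k|^4Z^2,|k|\sqrt Z\big).$$
The term $C\lambda Z^\perp$ can be balanced against $\dot Z^\perp\le C\sqrt{ZZ^\perp}$. Define $r(t)$ by $e^{2r}=Z+\lambda Z^\perp$. Since $\lambda\dot Z^\perp\le C\sqrt\lambda\,e^{2r}$, we obtain
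$$\dot r\le\|\nabla u_n\|_\infty+C\sqrt\lambda+g(r),\qquad g(r)=C\sum|k|^2\hat V_n(k)\min\big((|k|e^r)^2,(|k|e^r)^{-1}\big).$$
By (8), $\int_{\mathbb R}g\le C\lambda$.

Let $\Phi'=(1+g/\sqrt\lambda)^{-1}$. Then
$$\frac d{dt}\Phi(r)\le\|\nabla u_n\|_\infty+C\sqrt\lambda,\qquad \int_{\mathbb R}|1-\Phi'|\le C\sqrt\lambda .$$
Therefore $r(t)-r(0)\le C\sqrt\lambda$. Since $e^{2r(0)}\le2\lambda W_0^2$, this proves (11). ∎

## 3. Proof of Theorem 2

### 3.1 Parameters and norms

Drop the index $n$ from $\omega,\delta,\mu$, and put $\nu^\pm=\mu^\pm-\rho^\pm$. Fix $\varepsilon\in(0,1-\alpha)$. Let $\theta>0$ be a small constant, chosen at the end, and set
$$\ell=\log(1/\omega),\qquad p=\theta\ell,\qquad q=\frac p{p-1},\qquad a=\omega^{d/p}=e^{-d/\theta}.$$
Thus $p\to\infty$, while $a$ does not depend on $n$.

We use lengths $L\in[\omega,\omega^{1-\varepsilon}]$. They satisfy
$$aL^{-d/p}\le1,\qquad L^d/\delta=o(1),\qquad\text{and, in case (i),}\quad L^d/\delta\le L.\tag{12}$$
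Also $\log(1/\delta)\le d\ell$. **In this section, constants $C$ do not depend on $n$, $L$ or $\theta$.** The symbol $o(\cdot)$ refers to $n\to\infty$ at fixed $\theta$, uniformly in $L$.

For $\varphi\in C^2$ define
$$M_R\varphi(z)=\sup_{|x-z|\le RL}\big(|\varphi|+|\nabla\varphi|+L|\nabla^2\varphi|\big)(x),\qquad N_L(\varphi)=\|M_1\varphi\|_{L^q}.$$
Covering a ball of radius $RL$ by balls of radius $L$ gives
$$\|M_R\varphi\|_{L^1}\le\|M_R\varphi\|_{L^q}\le C_RN_L(\varphi).$$
We measure the error by
$$E_L(t)=\max_\pm\ \sup_{N_L(\varphi)\le1}\Big|\int\varphi\,d\nu_t^\pm\Big|.$$
This is nonincreasing in $L$. It is continuous in $t$, because $\|\varphi\|_{C^1}\le CL^{-d}N_L(\varphi)$. Mollifying a Lipschitz test function at scale $L$ gives
$$\mathsf d(\mu_t,\rho_t)\le CL+CE_L(t).\tag{13}$$

**Lemma 6.** $E_L(0)\le C\omega\ell$.

*Proof.* Choose $J$ with $\omega\le2^{-J}<2\omega$. Let $\varphi_Q$ be the mean of $\varphi$ on $Q$, and let $Q'$ be the parent of $Q$. For $\nu=\nu_0^\pm$,
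$$\int\varphi\,d\nu=\varphi_{\mathbb T^d}\,\nu(\mathbb T^d)+\sum_{j=1}^J\sum_{Q\in\mathcal D_j}(\varphi_Q-\varphi_{Q'})\nu(Q)+\sum_{Q\in\mathcal D_J}\int_Q(\varphi-\varphi_Q)\,d\nu .$$
Poincaré's inequality gives $|\varphi_Q-\varphi_{Q'}|\le Ch_Q^{1-d}\int_{Q'}|\nabla\varphi|$. By (5), the first term and each of the $J\le C\ell$ levels contribute at most $C\omega N_L(\varphi)$.

For $Q\in\mathcal D_J$, (5) gives $|\nu|(Q)\le C|Q|$. Moreover $|\varphi-\varphi_Q|\le C\omega\inf_QM_{2\sqrt d}\,\varphi$ on $Q$. So the last sum is also at most $C\omega N_L(\varphi)$. ∎

### 3.2 Estimates at a fixed time

Let $\chi$ be a smooth radial cutoff that equals $1$ on $B(0,\frac12)$ and is supported in $B(0,1)$. Split $K_n=G+H$ with $G=\chi(\cdot/L)K_n$. Both parts are odd, and
$$|G|+|x||\nabla G|\le\frac{C\,\mathbf 1_{|x|\le L}}{|x|+\delta},\qquad|\nabla^jH|\le\frac C{(|x|+L)^{1+j}}\quad(j=0,1,2).\tag{14}$$
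We can then write
$$v-u=G*(\mu^+-\mu^-)+e,\qquad e=H*(\nu^+-\nu^-)+(K_n-K-G)*(\rho^+-\rho^-).\tag{15}$$

**Lemma 7.** At any time at which $E_L\le aL$, the following hold.

(a) $\mu^\pm(B(z,RL))\le C_RL^d$ for all $z$, and $\int M_R\varphi\,d\mu^\pm\le C_RN_L(\varphi)$.

(b) $\big|\int\nabla\varphi\cdot e\,d\mu^\pm\big|\le C(pa+1)L\,N_L(\varphi)$.

(c) $\|v-u\|_\infty\le C(pL+L^d/\delta)\le\tau_n$, where $\tau_n\to0$ does not depend on $L$.

*Proof.* A bump function at scale $L$ that equals $1$ on $B(z,L)$ has $N_L\le CL^{d-1-d/p}$. By (12),
$$\mu^\pm(B(z,L))\le CL^d+CaL^{d-d/p}\le CL^d.$$
Larger balls follow by covering. Next, $M_R\varphi(x)$ is at most the mean of $M_{R+1}\varphi$ over $B(x,L)$. Integrating this against $\mu^\pm$ completes (a).

For (b) and (c) we use the Calderón–Zygmund theorem in the following form ([11, §5.3]; it holds equally on the torus). If a kernel has Fourier transform bounded by $A$ and gradient bounded by $A|x|^{-d-1}$, then convolution with it has norm at most $C_dA/(q-1)$ on $L^q$, for $1<q\le2$.

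We apply this to $\nabla H$. The gradient bound follows from (14), since $d\ge2$. For the Fourier bound, split $H$ smoothly at radius $1/(4|k|)$. The inner part has $L^1$ norm at most $C/|k|$. The second derivatives of the outer part have $L^1$ norm at most $C|k|$. Hence $|k||\hat H(k)|\le C$, and
$$\|\nabla H*f\|_{L^q}\le Cp\|f\|_{L^q}.$$

Now let $\sigma$ be a vector measure, and put
$$\psi(x)=\int H(x-y)\cdot d\sigma(y),\qquad\sigma_L(z)=\frac{\sigma(B(z,L))}{|B(z,L)|},\qquad\bar\sigma(z)=\frac{|\sigma|(B(z,L))}{|B(z,L)|}.$$
Let $\Gamma(x)=L(|x|+L)^{-3}+(|x|+L)^{-1}$, so that $\|\Gamma\|_{L^1}\le C$. If $|x-z|\le L$ and $|y-y'|\le L$, then (14) gives
$$|H(x-y)|+|\nabla H(x-y)-\nabla H(z-y')|+L|\nabla^2H(x-y)|\le C\,\Gamma(z-y').$$
Average over $y'\in B(y,L)$ and integrate in $y$. This gives $M_1\psi\le|\nabla H*\sigma_L|+C\,\Gamma*\bar\sigma$, and hence $N_L(\psi)\le Cp\|\bar\sigma\|_{L^q}$. Since $H$ is odd,
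$$\Big|\int(H*\nu^\pm)\cdot d\sigma\Big|=\Big|\int\psi\,d\nu^\pm\Big|\le Cp\,aL\,\|\bar\sigma\|_{L^q}.\tag{16}$$

By (6) and (14), the second term of $e$ is bounded by $\omega+CL^{d-1}\le CL$.

For (b), take $\sigma=\nabla\varphi\,\mu^\pm$ in (16). By (a), $\bar\sigma\le CM_1\varphi$.

For (c), take $\sigma$ to be a unit vector times a Dirac mass. Then $\|\bar\sigma\|_{L^q}\le CL^{-d/p}$, so $|H*\nu^\pm|\le CpL$ by (12). Finally, $|G*\mu^\pm|\le CL^d/\delta$ by (a). ∎

### 3.3 One encounter

Estimated in absolute value, the impulse exchanged in a close encounter can be of order $\ell$. The next lemma improves this to $o(\ell)$. Here we view $G$ as a function on $\mathbb R^d$.

**Lemma 8.** Fix $c_0>0$. Let $I$ be a compact interval of length at most $2L$. Let $X\in C^1(I;\mathbb R^d)$ satisfy $|\dot X-w|\le\tau\le c_0/4$, where $w$ is a constant vector with $|w|\ge c_0$. Then $\int_I|G(X)|\,ds\le C\ell$.

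If moreover $A:\mathbb R\to\mathbb R^d$ vanishes outside $I$, $|A|\le1$ and $\operatorname{Lip}A\le1/L$, then
$$\Big|\int_IA\cdot G(X)\,ds\Big|\le C(1+\tau\ell).$$

*Proof.* Shift time so that $|X|$ attains its minimum $r$ at $s=0$. Then $I\subset[-2L,2L]$ and
$$2|X(s)|\ge|X(s)-X(0)|\ge\tfrac34c_0|s|.$$
The first claim now follows from (14).

Put $s_0=4r/c_0$. Since $|X|\ge r$, the times $|s|\le s_0$ contribute at most $Cs_0/(r+\delta)\le C$.

For $|s|>s_0$ we have $|X(s)-sw|\le r+\tau|s|\le|sw|/2$. By (14),
$$|G(X(s))-G(sw)|\le C\frac{r+\tau|s|}{|s|(|s|+\delta)}.$$
The integral of this bound over $s_0<|s|\le2L$ is at most $C(1+\tau\ell)$. Finally, since $G$ is odd,
$$\Big|\int_{|s|>s_0}A(s)\cdot G(sw)\,ds\Big|\le\int_0^{2L}|A(s)-A(-s)|\,\frac Cs\,ds\le C.\qquad∎$$

### 3.4 One time step

**Lemma 9.** There are $\Lambda\ge2$ and $c_1>0$, independent of $n$, $L$ and $\theta$, such that the following holds for large $n$. Suppose that $E_L(t_0)\le aL/\Lambda$ and that $\|v-u\|_\infty\le\tau_n$ on $[0,t_0]$. Then
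$$E_L(t)\le aL\qquad\text{for }t_0\le t\le\min(T,t_0+c_1/p).$$

*Proof.* By continuity, it suffices to assume $E_L\le aL$ on $[t_0,t]$ and deduce $E_L(t)\le\frac34aL$. Lemma 7 then applies on $[t_0,t]$. In particular, all particle speeds are bounded by $C$.

*Step 1: duality.* Fix a sign $b$ and a function $\varphi$ with $N_L(\varphi)\le1$. Let $\tilde u$ be a spatial mollification of $u$ at scale $L$, so that
$$|\tilde u-u|\le CL,\qquad|\nabla\tilde u|+L|\nabla^2\tilde u|\le C.$$
Let $\Psi_{s,s'}$ be the flow of $b\tilde u$ from time $s$ to time $s'$. It is uniformly bi-Lipschitz, and $L|\nabla^2\Psi_{s,s'}|\le C$.

Put $\varphi_s=\varphi\circ\Psi_{s,t}$, so that $\partial_s\varphi_s+b\tilde u\cdot\nabla\varphi_s=0$. By the chain rule,
$$M_1\varphi_s\le C\,(M_C\varphi_{s'})\circ\Psi_{s,s'}.\tag{17}$$
Taking $s'=t$ gives $N_L(\varphi_s)\le C$. The equations for $\mu^b$ and $\rho^b$ give
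$$\frac d{ds}\int\varphi_s\,d\nu^b=b\int\nabla\varphi_s\cdot(u-\tilde u)\,d\nu^b+b\int\nabla\varphi_s\cdot(v-u)\,d\mu^b .$$
The first term is at most $CL$, by Lemma 7(a). In the second we insert (15). Lemma 7(b) controls the part containing $e$. By oddness and Lemma 7(a), the same-sign part satisfies
$$\Big|\int\nabla\varphi_s\cdot G*\mu^b\,d\mu^b\Big|=\frac12\Big|\iint\big(\nabla\varphi_s(x)-\nabla\varphi_s(y)\big)\cdot G(x-y)\,d\mu^b\,d\mu^b\Big|\le CL^{d-1}\le CL .$$
Integrating in time, we obtain
$$\Big|\int\varphi\,d\nu_t^b\Big|\le C\Big(\frac1\Lambda+c_1\Big)aL+\frac{Cc_1L}p+|\mathcal I|,\tag{18}$$
where
$$\mathcal I=\frac1{n^2}\sum_{b_i=b}\ \sum_{b_j=-b}\int_{t_0}^tf_{ij}(s)\,ds,\qquad f_{ij}(s)=\nabla\varphi_s(x_i(s))\cdot G(x_i(s)-x_j(s)).$$

*Step 2: $\mathcal I=o(L)$.* In case (i), $|G*\mu^{-b}|\le CL^d/\delta\le CL$. Hence $|\mathcal I|\le CL(t-t_0)=o(L)$.

Now consider case (ii). The sets $\{(s,x):x\in\operatorname{supp}\rho_s^\pm\}$ are compact, because $\rho^\pm$ is transported by the flow of $\pm u$. Since there is no stagnation, there is $c_0>0$ such that $|u(s,x)|\ge c_0$ whenever $x$ is within $c_0$ of both supports at time $s$.

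We have $\|v-u\|_\infty\le\tau_n$ on $[0,t]$. By (7) and Gronwall's inequality, each particle therefore stays within $o(1)$ of the support of its own species.

Let $\zeta(s)=(1-|s|)_+$, and localise in time:
$$\int_{t_0}^tf_{ij}\,ds=\frac1L\int_{t_0-L}^{t+L}g_{ij}(r)\,dr,\qquad g_{ij}(r)=\int_{I_r}\zeta\Big(\frac{s-r}L\Big)f_{ij}(s)\,ds,$$
where $I_r=[r-L,r+L]\cap[t_0,t]$. Let $r'$ be the point of $[t_0,t]$ nearest to $r$.

Since speeds are bounded, $g_{ij}(r)=0$ unless $|x_i(r')-x_j(r')|\le CL$. Suppose this inequality holds. Then $X=x_i-x_j$ lifts on $I_r$ to a curve in a ball of radius $CL$ about $0\in\mathbb R^d$. Also $x_i(r')$ is within $o(1)$ of both supports.

The two signs are opposite, so the velocities add. By uniform continuity of $u$,
$$\dot X=b\,\big(v(s,x_i)+v(s,x_j)\big)=w+o(1),\qquad w=2b\,u(r',x_i(r')),\qquad |w|\ge c_0 .$$
The transport equation for $\varphi_s$ and (17) give, for $s\in I_r$,
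$$|\nabla\varphi_s(x_i(s))|+L\Big|\frac d{ds}\nabla\varphi_s(x_i(s))\Big|\le CM_1\varphi_s(x_i(s))\le CM_C\varphi_{r'}(x_i(r')).$$
We apply Lemma 8, with $A$ a multiple of $\zeta(\frac{s-r}L)\nabla\varphi_s(x_i(s))$ when $I_r$ is a full window. This yields
$$|g_{ij}(r)|\le\mathbf 1_{|x_i(r')-x_j(r')|\le CL}\;M_C\varphi_{r'}(x_i(r'))\times\begin{cases}o(\ell)&\text{if }[r-L,r+L]\subset[t_0,t],\\ C\ell&\text{otherwise.}\end{cases}$$
The second alternative occurs for a set of $r$ of measure at most $4L$. Summing over $j$ and then over $i$ with Lemma 7(a), we get
$$|\mathcal I|\le CL^{d-1}\big((t-t_0)\,o(\ell)+L\ell\big).$$
This is $o(L)$, because $(t-t_0)\ell\le c_1/\theta$ and $L\ell\to0$.

*Step 3.* Choose $\Lambda$ and $c_1$ so that $C(1/\Lambda+c_1)\le\frac12$ in (18). Then $E_L(t)\le\frac12aL+o(L)$. Since $a$ does not depend on $n$, this is at most $\frac34aL$ for large $n$. ∎

### 3.5 Iteration

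Choose $\theta$ so that $\theta T\log\Lambda<c_1\varepsilon$. For integers $0\le k\le Tp/c_1$, put
$$t_k=kc_1/p,\qquad L_k=\Lambda^k\omega\ell^2 .$$
For large $n$,
$$\omega\le L_k\le\ell^2\,\omega^{1-\theta T\log\Lambda/c_1}\le\omega^{1-\varepsilon}.$$

By Lemma 6, $E_{L_0}(0)\le aL_0/\Lambda$ for large $n$. Together with Lemma 7(c), this gives the hypotheses of Lemma 9 at time $0$.

Suppose those hypotheses hold at time $t_k$ with $L=L_k$. Then $E_{L_k}\le aL_k$ and $\|v-u\|_\infty\le\tau_n$ up to time $\min(T,t_k+c_1/p)$. If $t_{k+1}\le T$, monotonicity in $L$ gives
$$E_{L_{k+1}}(t_{k+1})\le aL_k=aL_{k+1}/\Lambda .$$
So the induction continues until time $T$.

By (13), $\sup_t\mathsf d(\mu_t,\rho_t)\le C\omega^{1-\varepsilon}$, and $\|v-u\|_\infty\le\tau_n$ on $[0,T]$. Since $\varepsilon$ can be arbitrarily small, Theorem 2 follows. ∎

## 4. Sharpness

### 4.1 Proof of Theorem 3

We refine the dipole construction of [1, §4]. Let $h\asymp n^{-1/d}$ be the largest dyadic length with $n\|f\|_\infty h^d\le1$. Order the dyadic cubes $Q_1,Q_2,\dots$ of side $h$ so that every larger dyadic cube consists of consecutive ones. Put $m_k=n\int_{Q_1\cup\dots\cup Q_k}f$ and $m_0=0$.

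Whenever $\lfloor m_k\rfloor>\lfloor m_{k-1}\rfloor$, place one positive and one negative particle at the centre of $Q_k$. This gives $n/2$ pairs at $h$-separated points $z_i$. Every dyadic cube has discrepancy at most $1/n$, so (5) holds with $\omega_n=n^{-1/d}$. Every occupied cube meets $\operatorname{supp}f$, so (7) holds.

Let $\xi_i=x_i^+-x_i^-\in Y$. Consider the maximal time interval on which every $|\xi_i|\le\gamma\delta_n$ and every midpoint is within $h/8$ of its starting point $z_i$. Note that $\delta_n\log n=o(h)$, since $d\ge2$.

On this interval, by (B), the other pairs produce at $x_i^\pm$ a field of size at most
$$\frac Cn\sum_{j\ne i}\frac{\delta_n}{|z_i-z_j|^2}\le C\delta_n\log n .$$
The pair itself contributes $-K_n(\xi_i)/n$ to both $v(x_i^+)$ and $v(x_i^-)$. Hence the midpoint has speed
$$\tfrac12|v(x_i^+)-v(x_i^-)|\le C\delta_n\log n=o(h).$$
Also $\dot\xi_i=v(x_i^+)+v(x_i^-)$. So when $|\xi_i|=\gamma\delta_n$,
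$$\xi_i\cdot\dot\xi_i\le-\frac1n+(2\|F\|_\infty+1)\gamma\delta_n<0,$$
provided $c_*\gamma(2\|F\|_\infty+1)<1$.

For large $n$, therefore, neither constraint is reached before time $T$. Every particle moves by $o(1)$, so $\mu_n^\pm(t)\to f$ uniformly in $t$. The constant pair $(f,f)$ has $u=F$, so it solves (2) only if $\operatorname{div}(fF)=0$. ∎

### 4.2 Proof of Corollary 4

We have $|\nabla^jK|\le C|x|^{-1-j}$. To check (B), put the derivatives on $\eta_{\delta_n}$ when $|x|\lesssim\delta_n$, and on $K$ otherwise. Since $\eta$ is even, we also have
$$|K_n-K|\le C\min\big(|x|^{-1},\ \delta_n^2|x|^{-3}\big).\tag{19}$$

Let $\kappa=\rho^+-\rho^-$ have Hölder exponent $\sigma\in(0,1)$. Both $K_n-K$ and $\nabla K_n$ have mean zero. Hence
$$|(K_n-K)*\kappa|\le C\int|K_n-K|\,|x|^\sigma\le C\delta_n^{1+\sigma},\qquad|\nabla K_n*\kappa|\le C .$$
So $\rho$ is regular, and (5) and (6) hold with $\omega_n=n^{-1/d+o(1)}+C\delta_n^{1+\sigma}$. Take $\alpha$ close to $1$. Then case (i) of Theorem 2 applies if $\beta<1-1/d$. Case (ii) applies if $\beta<1$ and there is no stagnation. This proves statements 1 and 2.

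For $x$ in the range of $P$ we have $x\cdot K(x)=1+O(|x|)$. By (19), the hypothesis of Theorem 3 holds for $\gamma$ large.

Choose $f$ smooth and supported in a small ball on which $F\cdot e>0$ for a fixed vector $e$. Testing with $x\cdot e$ shows that $\operatorname{div}(fF)\not\equiv0$. The datum $(f,f)$ has a smooth solution for a short time, by the standard $H^s$ energy method: $u$ is one derivative smoother than $\rho$ (compare [12]). Since $u(0)=F$, this solution has no stagnation on a short interval. It is not constant in time, so Theorem 3 gives statement 3.

Finally, take i.i.d. data, for which (7) holds almost surely. Let $\omega=A(\log n/n)^{1/d}$. For a dyadic cube with $h_Q\ge\omega$, Bernstein's inequality gives
$$\mathbb P\big(|\mu_n^\pm(0)(Q)-\rho_0^\pm(Q)|>\omega h_Q^{d-1}\big)\le2e^{-cn\omega^d}.$$
There are $O(n)$ such cubes, so Borel–Cantelli applies for $A$ large. Each smaller dyadic cube lies in one of side in $[\omega,2\omega)$, and so has mass $O(\omega^d)$ for both measures. Thus, almost surely, (5) holds for large $n$ with $\omega_n=C(\log n/n)^{1/d}$. ∎
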